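\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\DD}{\mathbb D}
\newcommand{\p}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hH}{\widehat H}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Picard groups of cumbersome subvarieties\\ in homogeneous spaces}
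\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a smooth cumbersome subvariety of an arbitrary complex rational homogeneous space $X$. We prove that $\pic(X)\to\pic(Y)$ is an isomorphism if $2\dim Y\geq\dim X+3$. This is the best bound valid for all $X$, and we determine the irreducible Hermitian symmetric spaces for which $\dim X+2$ suffices. We also prove Bertini and connectedness theorems in all types, answering a question of Debarre, and we show that $h^{p,q}(Y)=0$ for $p\neq q$ throughout the Barth range.
\end{abstract}

\begin{center}{\bf Introduction}\end{center}

We work over $\C$. By theorems of Barth and Larsen \cite{BaL,Lar}, a smooth subvariety $Y\subset\p^n$ is simply connected if $2\dim Y\geq n+1$, and has the same Picard group as $\p^n$ if $2\dim Y\geq n+2$. In other rational homogeneous spaces $X$, the known unconditional results require a much smaller codimension. Sommese and van de Ven \cite{SV} obtain $\pic(Y)=\pic(X)$ when $2\codim Y\leq{\rm ca}(X)-2$. Here the coampleness ${\rm ca}(X)$ is only $m-1$ for the grassmannian ${\rm G}(k,m)$, which has dimension $k(m-k)$.

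Following a suggestion of Fulton and Lazarsfeld \cite{FL}, Debarre \cite{De} proved connectedness and simple connectedness theorems under numerical hypotheses, in grassmannians and in products of projective spaces. He introduced the following notion.

\begin{defi}
An irreducible closed subvariety $Y\subset X$ is \emph{cumbersome} if it meets every subvariety of dimension $\codim Y$. Equivalently, all the coefficients of $[Y]$ in the Schubert basis of $H^{2\codim Y}(X,\Z)$ are positive.
\end{defi}

Arrondo and Caravantes \cite{AC} showed that a smooth cumbersome subvariety of $X={\rm G}(2,m)$ with $2\dim Y\geq\dim X+2$ has Picard group $\Z$. They proved an analogous result for $\p^m\times\p^m$. Perrin \cite{Pe} traced their method back to a positivity property of the intersection form. For $X$ of Picard number one with ample generator $h$, let ${\rm eff}(X)$ be the least $k$ such that $(\sigma,\sigma')\mapsto\sigma\sigma'h^k$ is positive definite on $H^{\dim X-k}(X,\Z)$.

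\begin{theo}[Perrin]\label{perrin}
Let $X$ have Picard number one and let $Y\subset X$ be smooth and cumbersome. If $2\dim Y\geq\dim X+{\rm eff}(X)+2$, then the group of divisors of $Y$ modulo numerical equivalence is $\Z$.
\end{theo}

Laterveer \cite{Lat} strengthened the conclusion to $\pic(Y)\simeq\Z$ by proving that $H^1(Y,\Q)=0$. Outside a list of special spaces one has ${\rm eff}(X)=\dim X-4$, and then Theorem \ref{perrin} only covers divisors. Our main result replaces ${\rm eff}(X)$ by $1$, for every $X$ and in every Picard number.

\medskip

The first section contains a Bertini theorem for unions of Schubert varieties. For a single Schubert variety $X_w$ it reads as follows, where $P_\alpha$ is the minimal parabolic subgroup attached to a simple root $\alpha$.

\begin{theo}\label{main-bertini}
Let $f:Z\to X=G/P$ be a morphism with $Z$ irreducible. Assume that for every simple root $\alpha$ there is a $P_\alpha$-stable Schubert variety $X_v\subset X_w$ whose general translate meets $f(Z)$. Then $f^{-1}(gX_w)$ is irreducible for general $g\in G$.
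\end{theo}

This extends the Bertini theorem of \cite{Pe}, in which $f$ is proper and one admissible subvariety $X_v$ has to serve for all the roots not stabilising $X_w$.

In the second section we give a numerical criterion for the inverse image of the diagonal to be connected (Theorem \ref{diagonal}). Debarre \cite[\S 9]{De} asked whether the fibre product of two varieties with cumbersome images in a grassmannian is connected. The criterion gives a positive answer over $\C$, in all homogeneous spaces.

\begin{theo}\label{main-conn}
Let $X$ be a rational homogeneous space. Let $f:Y\to X$ and $f':Y'\to X$ be morphisms from complete irreducible varieties, with cumbersome images such that $\dim f(Y)+\dim f'(Y')>\dim X$. Then $Y\times_XY'$ is connected.

Moreover, a normal cumbersome subvariety $Y\subset X$ with $2\dim Y>\dim X$ is simply connected.
\end{theo}

The third section is devoted to our main result.

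\begin{theo}\label{main}
Let $Y$ be a smooth cumbersome subvariety of a rational homogeneous space $X$. If $2\dim Y\geq\dim X+3$, then the restriction map $\pic(X)\to\pic(Y)$ is an isomorphism.
\end{theo}

If $\dim X$ is odd, this is the bound of Barth and Larsen. If $\dim X$ is even, their range contains one more case, $2\dim Y=\dim X+2$. There we show that restriction is injective with torsion free cokernel, but it need not be surjective. We settle this case for Hermitian symmetric spaces. We write $Q^n$ for the quadric, ${\rm LG}(k,2k)$ for the Lagrangian grassmannian and ${\rm OG}(k,2k)$ for the spinor variety.

\begin{theo}\label{main-herm}
Let $X$ be an irreducible compact Hermitian symmetric space. The following are equivalent.

{\rm(i)} The map $\pic(X)\to\pic(Y)$ is an isomorphism for every smooth cumbersome $Y\subset X$ with $2\dim Y\geq\dim X+2$.

{\rm(ii)} $X$ is not one of $Q^{4k+2}$ $(k\geq1)$, ${\rm LG}(3,6)$, ${\rm LG}(4,8)$, ${\rm OG}(5,10)$.
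\end{theo}

In particular the bound of Theorem \ref{main} is optimal. The spaces with ${\rm eff}(X)=0$ listed in \cite{Pe} all satisfy (ii), so Theorems \ref{main} and \ref{main-herm} contain Theorem \ref{perrin}. The counterexample in $Q^{4k+2}$ is already in \cite{AC}.

The last section deals with cohomology of higher degree.

\begin{theo}\label{main-hodge}
Let $Y$ be a smooth cumbersome subvariety of a rational homogeneous space $X$. Then $h^{p,q}(Y)=0$ whenever $p\neq q$ and $p+q\leq2\dim Y-\dim X$.
\end{theo}

Laterveer \cite{Lat} proved this for $p+q=1$. He also proved it for $q=0$ when $Y$ has codimension two or satisfies the Lefschetz standard conjecture.

\medskip

As in the work of Barth and Sommese, we compare $Y$ with its nearby translates. In place of Deligne's trick, used in \cite{De,Pe}, we use the degeneration of the diagonal to a union of products of Schubert varieties, due to Brion and Polo \cite{BP} (see also \cite{Br,BL}). It turns a divisor on $Y$ into a system of degrees on Richardson curves, and the problem becomes a rigidity question for such systems.

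Two questions remain open. We do not prove that $H^k(X,\Q)\to H^k(Y,\Q)$ is bijective for $4\leq k<2\dim Y-\dim X$. Nor do we decide surjectivity on Picard groups for $2\dim Y=\dim X+2$ outside the setting of Theorem \ref{main-herm}, although Proposition \ref{linear} gives a sufficient condition which is a finite problem of linear algebra for each $X$.

\tableofcontents

\section*{Notation and conventions}

Cohomology has rational coefficients unless otherwise indicated. We fix a simply connected semisimple group $G$, subgroups $T\subset B\subset P$ with $P$ any parabolic subgroup, and the opposite Borel subgroup $B^-$. We set $X=G/P$ and $n=\dim X$, and we fix an ample class $h$ on $X$.

The $T$-fixed points of $X$ are indexed by $W^P=W/W_P$, with its Bruhat order and length function $\ell$. For $w\in W^P$, the cell $C_w=Bw$ has dimension $\ell(w)$ and the opposite cell $C^w=B^-w$ has codimension $\ell(w)$. Their closures $X_w$ and $X^w$ are normal. The variety $X_w$ is $P_\alpha$-stable if and only if $s_\alpha w\leq w$. The variety $X^w$ is stable under the opposite group $P_\alpha^-$ if and only if $s_\alpha w\geq w$. The fibres of $G/B\to G/P_\alpha$ are called \emph{$\alpha$-lines}.

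For $v\leq w$, the Richardson variety $X_w^v=X_w\cap X^v$ is irreducible and normal of dimension $\ell(w)-\ell(v)$ \cite[Lemma 1]{BL}. Its open subset $C_w^v=C_w\cap C^v$ is smooth and affine, so that
\begin{equation}\label{artin}
H^i_c(C_w^v)=0\quad\text{for }i<\ell(w)-\ell(v).
\end{equation}
For $0\leq a\leq b\leq n$ we set
$$W_{a,b}=\{w\in W^P\mid a\leq\ell(w)\leq b\},\qquad R_{a,b}=\bigcup_{v\leq w\text{ in }W_{a,b}}X_w^v .$$

A cumbersome subvariety of codimension $c$ meets a general translate of $X_w$ if and only if $\ell(w)\geq c$. We use freely Kleiman's transversality theorem \cite{Kl}. We also use that an algebraic family, together with finitely many subfamilies, is topologically locally trivial over a dense Zariski open subset of its base \cite{Ve}.

\section{Bertini theorems for unions of Schubert varieties}

Call a set of subvarieties \emph{connected} if it is non empty and any two of its elements are joined by a chain of elements in which consecutive terms are comparable for inclusion.

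\begin{theo}\label{bertini}
Let $\Sigma\subset X$ be a union of Schubert varieties and let $f:Z\to X$ be a morphism with $Z$ normal and irreducible. Let $\cS$ be the set of Schubert varieties contained in $\Sigma$ whose general translate meets $f(Z)$. Assume that

{\rm(B1)} the set $\cS$ is connected;

{\rm(B2)} for every simple root $\alpha$, some element of $\cS$ is $P_\alpha$-stable.

\noindent Then for general $g\in G$, the variety $f^{-1}(g\Sigma)$ is connected and the map $\pi_1(f^{-1}(g\Sigma))\to\pi_1(Z)$ is surjective.
\end{theo}

\begin{proof}
Let $\widetilde Z\to Z$ be the universal covering and let $\widetilde f:\widetilde Z\to X$ be the induced map. The analytic space $\widetilde Z$ is normal and connected, hence irreducible. We must show that $\widetilde f^{-1}(g\Sigma)$ is connected for general $g$.

Choose a dense Zariski open subset $U\subset G/B$ over which the family of the $f^{-1}(g\Sigma)$, together with the subsets $f^{-1}(gS)$ for all Schubert varieties $S\subset\Sigma$, is topologically locally trivial. The sets
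$$\Pi=\pi_0\bigl(\widetilde f^{-1}(g\Sigma)\bigr),\qquad\Pi(S)=\pi_0\bigl(\widetilde f^{-1}(gS)\bigr)\quad(S\in\cS)$$
form local systems on $U$. The images of the natural maps $\Pi(S)\to\Pi$ cover $\Pi$. We show that $\pi_1(U)$ acts on $\Pi$ both transitively and trivially.

For $S\in\cS$, the space $\widetilde Z\times_X(G\times^BS)$ is a fibre bundle over $\widetilde Z$ with irreducible fibre. It is therefore irreducible, and its part lying over $U$ is connected. Hence $\pi_1(U)$ acts transitively on $\Pi(S)$, and the image of $\Pi(S)$ in $\Pi$ is an orbit. Comparable elements of $\cS$ give the same orbit. By (B1), the action on $\Pi$ is transitive and every map $\Pi(S)\to\Pi$ is surjective.

Since $G/B$ is simply connected, $\pi_1(U)$ is normally generated by small loops around the prime divisors $E$ contained in the complement of $U$. Such a divisor has positive degree on the $\alpha$-lines for some $\alpha$. A general $\alpha$-line $l$ then meets $U$, and meets $E$ transversally at a point lying on no other component of the complement. We may thus take the loop around $E$ inside $l\cap U$. By (B2), choose a $P_\alpha$-stable $S\in\cS$. The translate $gS$ is constant along $l$, so the loop acts trivially on $\Pi(S)$, hence on its quotient $\Pi$. Therefore $\Pi$ is a point.
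\end{proof}

\begin{proof}[Proof of Theorem \ref{main-bertini}]
Normalising, we may assume $Z$ normal. Apply Theorem \ref{bertini} to $\Sigma=X_w$. Condition (B2) is the hypothesis, and (B1) holds because $X_w$ is the largest element of $\cS$. For general $g$ the variety $f^{-1}(gX_w)$ is connected and normal, hence irreducible.
\end{proof}

\section{Connectedness theorems}

\subsection{Degeneration of the diagonal}

Let $\rho$ be the cocharacter of the adjoint torus with $\langle\alpha,\rho\rangle=1$ for all simple roots $\alpha$. When $\rho(t)$ appears as an element of $G$, any lift is meant. Let $\cD\subset X\times X\times\A^1$ be the closure of
$$\cD^*=\{(x,\rho(t)x,t)\mid x\in X,\ t\neq0\}.$$
By \cite[Section 3]{BL}, the projection $\cD\to\A^1$ is flat and its fibre over $0$ is the reduced scheme
$$\cD_0=\bigcup_{w\in W^P}X_w\times X^w=\bigsqcup_{v\leq w}C_v\times C^w .$$
(That reference uses cocharacters of $T$, such as $2\rho$. The base change $t\mapsto t^2$ does not alter the special fibre.) As $\cD^*$ is smooth and $\cD_0$ is reduced, $\cD$ is normal by Serre's criterion. The map $\cD\to\A^1$ is smooth along each $C_w\times C^w$, and this set is open in $\cD_0$.

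For $u$ in the unipotent radical of $B$, the formula
$$(x,x',t)\mapsto(ux,\rho(t)u\rho(t)^{-1}x',t)$$
extends to an automorphism of $X\times X\times\A^1$. It preserves $\cD$ and acts as $(u,1)$ over $t=0$. The unipotent radical of $B^-$ acts similarly, inducing $(1,u)$ over $t=0$. So the pair $(\cD,\cD_0)$ is homogeneous along each $C_v\times C^w$. Whitney's conditions hold generically along each stratum, hence everywhere. Thus $\cD^*$ and the sets $C_v\times C^w$ form a Whitney stratification of $\cD$.

Let $f=(f_1,f_2):Z\to X\times X$ be a morphism. For $a\in G$ and $\gamma=(g,g')\in G\times G$, set
$$F_a=\{z\in Z\mid f_2(z)=af_1(z)\},\qquad Z_\gamma=\{(z,t)\in Z\times\A^1\mid(\gamma f(z),t)\in\cD\}.$$
The fibre $Z_{\gamma,t}$ over $t\neq0$ is $F_a$ with $a=g'^{-1}\rho(t)g$. Given a dense Zariski open subset of $G$, this element $a$ lies in it for general $\gamma$ and all small $t\neq0$. We write $\DD$ for a small disc around $0$, and $\DD^*$ for the punctured disc.

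\subsection{A criterion for the diagonal}

\begin{theo}\label{diagonal}
Let $f:Z\to X\times X$ be a morphism with $Z$ complete and irreducible. Let $\cS$ be the set of products $X_v\times X^w$ with $v\leq w$ and $[f(Z)]\cdot[X_v\times X^w]\neq0$. Assume that

{\rm(C1)} the set $\cS$ is connected;

{\rm(C2)} for every simple root $\alpha$, there is an element of $\cS$ with $s_\alpha v\leq v$, and there is one with $s_\alpha w\geq w$.

\noindent Then $F_a$ is connected for all $a\in G$. If $Z$ is normal, then $\pi_1(F_a)\to\pi_1(Z)$ is surjective. In particular this holds for the inverse image $F_1$ of the diagonal.
\end{theo}

\begin{proof}
We may assume $Z$ normal. A tilde will denote pull-back to the universal covering of $Z$. Let $\gamma$ be general. Apply Theorem \ref{bertini} to the group $G\times G$, its Borel subgroup $B\times B^-$ and $\Sigma=\cD_0$. It shows that $\widetilde Z_{\gamma,0}$ is connected.

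The map $G\times G\times Z\to X\times X$ is a locally trivial fibration with normal fibre. Hence $Z_\gamma$ is normal and $Z_{\gamma,0}$ is a reduced Cartier divisor in it. The tube $Z_\gamma|_\DD$ retracts by deformation onto $Z_{\gamma,0}$, so $\widetilde Z_\gamma|_\DD$ is connected. Being normal, it remains connected when the special fibre is removed. The monodromy over $\DD^*$ therefore permutes the components of $\widetilde Z_{\gamma,t}$ transitively. On the other hand, through a smooth point of $Z_{\gamma,0}$ there passes a local section of $Z_\gamma\to\A^1$. It lifts to the covering, so the monodromy fixes one component. Thus $\widetilde Z_{\gamma,t}$ is connected, and the theorem holds for general $a$.

We conclude in the usual way, as in \cite{FL}. The variety $\{(z,a)\mid z\in F_a\}$ is a bundle over $Z$ with fibre $P$. It is thus irreducible, and it is proper over $G$. By Stein factorisation all the $F_a$ are connected. Each of them is a deformation retract of a neighbourhood, and this neighbourhood contains general fibres. This gives the assertion on fundamental groups.
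\end{proof}

\subsection{Cumbersome subvarieties}

The following Lefschetz property will be used again in the next section.

\begin{lemm}\label{lefschetz}
We have $H^i(X,R_{a,b})=0$ for $i\leq b-a$.
\end{lemm}

\begin{proof}
Let $X_{\leq b}$ be the union of the cells $C_w$ with $\ell(w)\leq b$. The complement of $R_{a,b}$ is partitioned into the cells $C_w$ with $\ell(w)>b$ and the sets $C^v\cap X_{\leq b}$ with $\ell(v)<a$. It suffices to check that $H^i_c$ vanishes on each piece for $i\leq b-a$.

This is clear for the cells $C_w$. It also holds for the affine space $C^v$, whose dimension exceeds $b-a$. The complement of $C^v\cap X_{\leq b}$ in $C^v$ is partitioned into varieties $C_w^v$ of dimension at least $b-a+2$. By \eqref{artin}, its group $H_c^{i+1}$ vanishes for $i\leq b-a$. The long exact sequence concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-conn}]
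Apply Theorem \ref{diagonal} to $f\times f'$. Set $a=\codim f(Y)$ and $b=\dim f'(Y')$, so that $a<b$. The set $\cS$ consists of the $X_v\times X^w$ with $v\leq w$ in $W_{a,b}$. Inclusions between these products correspond to reverse inclusions between the varieties $X_w^v$. Two Richardson varieties which meet share a $T$-fixed point, and $R_{a,b}$ is connected by Lemma \ref{lefschetz}. This proves (C1).

Let $\alpha$ be a simple root and let $v$ have length $a$. The larger of $v$ and $s_\alpha v$ is an element $u\in W_{a,b}$ with $s_\alpha u\leq u$, and $X_u\times X^u\in\cS$. Starting from an element of length $b$ gives the other half of (C2). Hence $Y\times_XY'$ is connected.

If $Y=Y'$ is a normal subvariety of $X$, we obtain that the diagonal map $\pi_1(Y)\to\pi_1(Y)\times\pi_1(Y)$ is surjective. So $\pi_1(Y)$ is trivial.
\end{proof}

\section{The Picard group}

From now on $Y\subset X$ is a smooth cumbersome subvariety of dimension $d$ and codimension $c<d$. We use the notation $F_a$ and $Z_\gamma$ for the inclusion of $Z=Y\times Y$ in $X\times X$. Thus $F_a\simeq Y\cap aY$, and $F_1$ is the diagonal of $Y\times Y$.

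\subsection{Comparison with nearby translates}

Let $V\subset G$ be the dense Zariski open set of those $a$ for which $Y$ and $aY$ are transverse. The family $(F_a)_{a\in G}$ is proper over $G$ and smooth over $V$. For $\xi\in H^k(Y)$, set
$$\delta(\xi)=\xi\otimes1-1\otimes\xi\in H^k(Y\times Y).$$

\begin{lemm}\label{vanish}
{\rm(i)} A cohomology class on the total space of $(F_a)_{a\in G}$, with any constant coefficients, which vanishes on $F_1$ vanishes on $F_a$ for all $a\in V$.

{\rm(ii)} For general $\gamma$, the class $\delta(\xi)$ vanishes on $Z_\gamma|_{\DD^*}$.
\end{lemm}

\begin{proof}
(i) The class defines a section of a higher direct image sheaf on $G$. By proper base change, this section vanishes near $1$. The sheaf is a local system on the connected dense set $V$, so the section vanishes on $V$.

(ii) By (i), $\delta(\xi)$ vanishes on the fibres over $\DD^*$, which are smooth. Let $Z'\to Z_\gamma$ be a resolution which is an isomorphism over $\DD^*$. By the decomposition theorem \cite{BBD}, the direct image of $\Q_{Z'}$ on $\DD$ is a sum of shifts of sheaves of two kinds. The first are of the form $j_*L$, with $L$ a local system on $\DD^*$ and $j:\DD^*\to\DD$ the inclusion. The second are supported at $0$. The cohomology over $\DD$ of the first kind injects into that of a nearby fibre. Hence $\delta(\xi)$ comes from the second kind, and it vanishes over $\DD^*$.
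\end{proof}

Let $\cD_0^\circ$ be the union of the strata $C_v\times C^w$ with $v\leq w$ in $W_{c,d}$. The set $\cD^\circ=\cD^*\cup\cD_0^\circ$ is open in $\cD$. Let $\cU\subset G\times G$ be the set of those $\gamma$ for which $\gamma(Y\times Y)$ is transverse to all the products $C_v\times C^w$. It is Zariski open, dense, and stable under left multiplication by $B\times B^-$. Since $Y$ is cumbersome, for $\gamma\in\cU$ the strata of $\cD_0$ met by $\gamma(Y\times Y)$ are exactly those of $\cD_0^\circ$.

The key step is that, in degree two, the class $\delta(\xi)$ comes from the degeneration itself.

\begin{prop}\label{key}
For every $\xi\in H^2(Y)$ there is a class $\mu\in H^2(\cD^\circ)$ which vanishes on $\cD^*$, and whose pull-back to $Z_{\gamma,0}$ equals $\delta(\xi)$ for all $\gamma\in\cU$.
\end{prop}

\begin{proof}
Let $i:\cD_0\to\cD$ be the inclusion and let $\cK=i^!\Q_\cD$. Since $\cD$ is normal, it is not locally disconnected by $\cD_0$, so $\cK$ has no cohomology in degrees less than $2$. Set $\cE=\mathcal H^2(\cK)$. This sheaf is locally constant on each stratum, hence constant on it. We have
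$$H^0(\cD_0^\circ,\cE)=H^2(\cD_0^\circ,\cK)=H^2(\cD^\circ,\cD^*).$$

For $\gamma\in\cU$, the submanifold $\gamma(Y\times Y)\times\A^1$ is transverse to the Whitney stratification of $\cD$ near $t=0$. So near its special fibre $Z_\gamma$ is a normally nonsingular subvariety of $\cD$ \cite[Part I, 1.11]{GM}, and restriction to it commutes with $i^!$. Hence
$$H^0(Z_{\gamma,0},\cE)=H^2(Z_\gamma|_\DD,Z_\gamma|_{\DD^*}),$$
where we still write $\cE$ for its pull-back. The morphism $\cK\to\Q_{\cD_0}$ induces the natural map
$$\phi_\gamma:H^0(Z_{\gamma,0},\cE)\longrightarrow H^2(Z_{\gamma,0})=H^2(Z_\gamma|_\DD).$$
By Lemma \ref{vanish}(ii), $\delta(\xi)$ lies in the image of $\phi_\gamma$ for general $\gamma$.

Let $\cZ\to\cU$ be the family of the $Z_{\gamma,0}$. It is a proper stratified submersion. By Thom's isotopy lemma \cite[Part I, 1.5]{GM}, the maps $\phi_\gamma$ form a morphism of local systems on $\cU$, and $\delta(\xi)$ is a flat section of the target. A section of $\cE$ on $Z_{\gamma,0}$ is determined by its constant values on the connected components of the strata, and the monodromy only permutes these components. So the source has finite monodromy. By averaging, $\delta(\xi)$ lifts to a flat section of the source, that is, to an element of $H^0(\cZ,\cE)$.

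Finally, the map $\cZ\to\cD_0^\circ$ is smooth, being a base change of the smooth map $\cU\times Y\times Y\to X\times X$. It is surjective because $\cU$ is stable under $B\times B^-$. Each fibre is open in a bundle over $Y\times Y$ with fibre $P\times P$, and is therefore connected. It follows that $H^0(\cZ,\cE)=H^0(\cD_0^\circ,\cE)$. The lift thus defines an element of $H^2(\cD^\circ,\cD^*)$, and we let $\mu$ be its image in $H^2(\cD^\circ)$.
\end{proof}

\subsection{Degrees on Richardson curves}

We now assume $d-c\geq2$. An \emph{edge} is a Richardson curve $X_w^v\simeq\p^1$, where $v<w$ lie in $W_{c,d}$ and $\ell(w)=\ell(v)+1$. Let $w_0$ be the longest element of $W$. Since $c+d=n$, translation by $w_0$ permutes the edges.

\begin{defi}
A function $m$ from the set of edges to $\Q$ is called

(i) \emph{linear} if it is given by the degrees of a class in $H^2(X)$;

(ii) \emph{locally linear} if, for all $v\leq w$ in $W_{c,d}$, its restriction to the edges contained in $X_w^v$ is given by the degrees of a class in $H^2(X_w^v)$;

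(iii) \emph{symmetric} if it is invariant under $w_0$.
\end{defi}

\begin{prop}\label{linear}
If every symmetric locally linear function is linear, then $\pic(X)\otimes\Q\to\pic(Y)\otimes\Q$ is surjective.
\end{prop}

\begin{proof}
By Theorem \ref{main-conn}, $Y$ is simply connected, so $\pic(Y)$ embeds in $H^2(Y,\Z)$. Let $\xi$ be the class of a divisor on $Y$ and let $\mu$ be given by Proposition \ref{key}.

Choose a representative $\dot w_0\in G$ of $w_0$. It conjugates $\rho$ to its inverse, so $\sigma(x,x',t)=(\dot w_0x',\dot w_0x,t)$ is an automorphism of $\cD^\circ$. Exchanging the factors of $Y\times Y$ changes the sign of $\delta(\xi)$. Hence $-\sigma^*\mu$ also has the properties of Proposition \ref{key}. The automorphism $\sigma^2$ is given by an element of $T$, so it acts trivially on cohomology. Replacing $\mu$ by $(\mu-\sigma^*\mu)/2$, we may assume that $\sigma^*\mu=-\mu$.

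Define $m(X_w^v)$ to be the degree of $\mu$ on $X_w^v\times\{w\}$. If $v\leq u<u'\leq w$ lie in $W_{c,d}$ and $X_{u'}^u$ is an edge, then $X_{u'}^u\times X_w^{u'}\subset\cD_0^\circ$. So $\mu$ has the same degree on $X_{u'}^u\times\{u'\}$ and on $X_{u'}^u\times\{w\}$. The restriction of $\mu$ to $X_w^v\times\{w\}$ therefore shows that $m$ is locally linear.

Let $e=X_w^v$ be an edge. The graphs of $\rho(t)$ on $e$ specialise in $\cD^\circ$ to the cycle $e\times\{w\}+\{v\}\times e$. As $\mu$ vanishes on $\cD^*$, its degree on $\{v\}\times e$ is $-m(e)$. Now $\sigma$ maps $e\times\{w\}$ to $\{w_0w\}\times w_0e$, and $w_0w$ is the lower end of the edge $w_0e$. Hence $m(w_0e)=m(e)$.

By hypothesis, $m$ is given by some $\chi\in H^2(X)$. We show that $\eta=\xi-\chi|_Y$ is zero. Let $w$ have length $c+2$, and let $X_w^\flat$ be the union of $C_w$ and the cells $C_v\subset X_w$ of codimension one. It is smooth because $X_w$ is normal. The classes of these divisors $C_v$ span $H^2(X_w^\flat)$. The edge $X_w^v$ lies in $X_w^\flat$, meets $C_v$ in the point $v$ alone, and misses the other divisors. So a class in $H^2(X_w^\flat)$ with degree zero on these edges is zero. Consequently $\mu-\chi\otimes1$ vanishes on $X_w^\flat\times\{x'\}$ for every $x'\in C^w$.

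Take $\gamma=(g,g')\in\cU$ and a point $y'\in Y$ with $g'y'\in C^w$. Pulling back to $(Y\cap g^{-1}X_w^\flat)\times\{y'\}$, we see that $\eta$ vanishes on $Y\cap g^{-1}X_w^\flat$. This is the complement of a finite set in the surface $Y\cap g^{-1}X_w$. A general member of any very ample class $H$ on $Y$ avoids this finite set, so $\eta\cdot H\cdot[X_w]|_Y=0$. The class $h^{d-2}$ is a linear combination of the $[X_w]$ with $\ell(w)=c+2$. Hence $\eta\cdot H\cdot h^{d-2}=0$ for all very ample $H$, and by linearity for all divisor classes $H$. The Hodge index theorem gives $\eta=0$.
\end{proof}

\begin{prop}\label{rigid}
If $d-c\geq3$, every locally linear function is linear.
\end{prop}

\begin{proof}
Write $\hH^i$ for the graded piece of weight $2$ of the mixed Hodge structure on $H^i$. Passing to it preserves exact sequences. Let $R$ be a union of Richardson varieties contained in $R_{c,d}$, and let $R^{(j)}$ be the union of the Richardson varieties of dimension at most $j$ in $R$. Then $\hH^2(R^{(1)})$ is the space of functions on the edges contained in $R$. For $j\geq2$ there is an exact sequence
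$$\bigoplus_C\hH_c^2(C)\longrightarrow\hH^2(R^{(j)})\longrightarrow\hH^2(R^{(j-1)})\longrightarrow\bigoplus_C\hH_c^3(C),$$
where $C$ runs over the varieties $C_w^v\subset R$ of dimension $j$.

The first term is zero. For $j\geq3$ this follows from \eqref{artin}. For $j=2$, the torus $T$ has a dense orbit in $C$, since $X$ contains only finitely many $T$-stable curves. So $C$ is a smooth affine toric surface, isomorphic to $\Gm^a\times\A^{2-a}$ for some $a$, and $H_c^2(C)$ is zero or of weight $0$. Thus, for every $R$ and $j$, an element of $\hH^2(R^{(j)})$ is determined by its degrees on edges.

Now take $R=R_{c,d}$ and let $m$ be locally linear. Suppose that $m$ extends to $m_{j-1}\in\hH^2(R^{(j-1)})$. The component at $C_w^v$ of the obstruction to extending it to $R^{(j)}$ is the obstruction to extending its restriction from $X_w^v\setminus C_w^v$ to $X_w^v$. By the uniqueness just proved, that restriction agrees with the class on $X_w^v$ given by local linearity. So the obstruction vanishes. By induction $m$ comes from $\hH^2(R_{c,d})$, which equals $H^2(X)$ by Lemma \ref{lefschetz}.
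\end{proof}

\subsection{Divisibility}

\begin{prop}\label{divisible}
If $d-c\geq2$, the map $\pic(X)\to\pic(Y)$ is injective and its cokernel is torsion free.
\end{prop}

\begin{proof}
Both groups are free of finite rank, because $X$ and $Y$ are simply connected. So it suffices to prove the following. If $L$ is the line bundle attached to a character $\chi$ of $P$, and if $L|_Y\simeq M^{\otimes p}$ for a prime $p$, then $\chi$ is divisible by $p$.

The action of $G$ on $L$ gives an isomorphism $L_y\to L_{ay}$. This is a nowhere vanishing section $s$ of $(M^{-1}\boxtimes M)^{\otimes p}$ on the total space of $(F_a)_{a\in G}$. Its $p$-th roots form a $\Z/p$-covering, which is trivial over $F_1$ because $s$ is the identity there. By Lemma \ref{vanish}(i), this covering is trivial over $F_a$ for all $a\in V$.

Choose a linearisation of $L$ for the action of $\Gm$ through $\rho$, and let $e_w$ be the weight of the fibre of $L$ at $w$. The linearisation gives a nowhere vanishing section $s'$ of $L^{-1}\boxtimes L$ on $\cD^*$. Restricting to the curve $t\mapsto(w,w,t)$ shows that $s'$ has order $e_w$ along $X_w\times X^w$.

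For general $\gamma$, pull $s'$ back to $Z_\gamma|_{\DD^*}$. Using the action of $G$ on $L$, we view it as a section of $(M^{-1}\boxtimes M)^{\otimes p}$. On each fibre it is a constant multiple of $s$, so the covering formed by its $p$-th roots is trivial on each fibre. These fibres are connected by Theorem \ref{main-conn}. The covering is therefore pulled back from $\DD^*$.

For every $w\in W_{c,d}$, the fibre $Z_{\gamma,0}$ has a point lying over $C_w\times C^w$. At this point $Z_\gamma\to\A^1$ is smooth. Along a local section through it, the covering has monodromy $e_w$ modulo $p$. Hence all the $e_w$ with $w\in W_{c,d}$ are congruent modulo $p$.

Take $w$ of length $c+1$. For every simple root $\alpha$ we have $s_\alpha w\in W_{c,d}$, and
$$e_w-e_{s_\alpha w}=\pm\langle w\chi-s_\alpha w\chi,\rho\rangle=\pm\langle w\chi,\alpha^\vee\rangle .$$
So $w\chi$, and therefore $\chi$, is divisible by $p$ in the weight lattice. The weight $\chi/p$ is again a character of $P$.
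\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $d-c=2\dim Y-\dim X\geq3$. By Propositions \ref{linear} and \ref{rigid}, the cokernel of $\pic(X)\to\pic(Y)$ is torsion. Proposition \ref{divisible} completes the proof.
\end{proof}

\subsection{Hermitian symmetric spaces}

Let $X$ be an irreducible Hermitian symmetric space. We recall some standard facts (see \cite{Pr,TY}). The set $W^P$ is the lattice of order ideals of a poset $\Lambda$ of $n$ \emph{boxes}, and the length is the cardinality. Adding a box amounts to multiplying on the left by a simple reflection, and incomparable boxes give commuting reflections. The element $w_0$ sends an ideal $\lambda$ to $\Lambda\setminus\iota(\lambda)$, where $\iota$ is an order reversing involution of $\Lambda$.

Assume $n=2N$, $c=N-1$ and $d=N+1$. For a box $b$, set $\dn b=\{a\mid a\leq b\}$ and $\up b=\{a\mid a\geq b\}$. Call $b$ \emph{active} if both sets have at most $N+1$ elements. Consider the equivalence relation on active boxes generated by comparability and by $b\sim\iota(b)$.

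\begin{lemm}\label{active}
If all active boxes are equivalent, then every symmetric locally linear function is linear.
\end{lemm}

\begin{proof}
An edge is a pair $(\lambda,b)$, where $\lambda$ is an ideal of size $N-1$ or $N$ and $b$ is a box which can be added to it. Given a symmetric locally linear function $m$, let $\tau(\lambda,b)$ be the quotient of $m$ by the degree of $h$ on that edge. We must show that $\tau$ is constant.

Let $|\lambda|=N-1$ and consider the Richardson surface of an interval $[\lambda,\lambda\cup\{a,b\}]$. If $a$ and $b$ are incomparable, it is an orbit $\p^1\times\p^1$ of ${\rm SL}_2\times{\rm SL}_2$, and so
\begin{equation}\label{square}
\tau(\lambda,b)=\tau(\lambda\cup\{a\},b).
\end{equation}
If $a<b$, it is a toric surface with three fixed points. Its second Betti number is then $1$, and so
\begin{equation}\label{triangle}
\tau(\lambda,a)=\tau(\lambda\cup\{a\},b).
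\end{equation}

The ideals to which $b$ can be added are those between $\dn b\setminus\{b\}$ and $\Lambda\setminus\up b$. Hence $b$ occurs in an edge if and only if it is active. If $\lambda\neq\lambda'$ are two such ideals of the same size, we can bring $\lambda$ closer to $\lambda'$ by adding a minimal box of $\lambda'\setminus\lambda$ and removing a maximal box of $\lambda\setminus\lambda'$, in either order. By \eqref{square}, it follows that $\tau(\lambda,b)$ depends only on $b$. Call it $\tau(b)$.

Suppose that $b$ covers $a$ and that both are active. There is an ideal of size $N-1$ between $\dn b\setminus\{a,b\}$ and $\Lambda\setminus\up a$, so \eqref{triangle} gives $\tau(a)=\tau(b)$. A box lying between two active boxes is active, so the same equality holds for any two comparable active boxes. Finally, symmetry gives $\tau(\iota(b))=\tau(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-herm}]
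The examples below show that (i) implies (ii). Conversely, by Theorem \ref{main} we only have to treat the case $n=2N$, $d=N+1$. By Propositions \ref{linear} and \ref{divisible} and Lemma \ref{active}, it suffices to show that all active boxes are equivalent. Odd quadrics and $E_7/P_7$ have odd dimension, and for projective spaces $\Lambda$ is a chain. Four cases remain.

\emph{Quadrics $Q^{2N}$ with $N$ even.} The active boxes are the two incomparable boxes in the middle of $\Lambda$. The two middle Schubert classes are self-dual, which means that $\iota$ exchanges these boxes.

\emph{Grassmannians.} Here $\Lambda$ is a $k\times l$ rectangle with $2\leq k\leq l$ and $kl=2N$. We have $|\dn(i,j)|=ij$ and $\iota(i,j)=(k+1-i,l+1-j)$. Boxes in the same row are comparable. If $k=2$, then $\iota$ exchanges the two rows and we are done. If $k\geq3$, fix $1\leq i<k$ and set
$$p=\Bigl\lfloor\frac{N+1}{i+1}\Bigr\rfloor\geq1,\qquad q=\Bigl\lfloor\frac{N+1}{k+1-i}\Bigr\rfloor\geq1.$$
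Then
$$p+q\geq\frac{N+2}{i+1}+\frac{N+2}{k+1-i}-2\geq\frac{4(N+2)}{k+2}-2=l+\frac{(k-2)(l-2)}{k+2}>l.$$
For $j=\min(p,l)$ we thus have $(i+1)j\leq N+1$ and $(k+1-i)(l+1-j)\leq N+1$. So $(i,j)$ and $(i+1,j)$ are both active, and they link rows $i$ and $i+1$.

\emph{The spaces ${\rm LG}(k,2k)$ and ${\rm OG}(k+1,2k+2)$.} Here
$$\Lambda=\{(i,j)\mid1\leq i\leq j\leq k\},\qquad\iota(i,j)=(k+1-j,k+1-i),$$
and $N=k(k+1)/4$. The values $k=3$ and $k=4$ are excluded by (ii), since ${\rm OG}(4,8)=Q^6$. So $k\geq7$. If $i+j\leq k+2$, then
$$|\dn(i,j)|=ij-\frac{i(i-1)}2\leq\frac{i(2k+5-3i)}2\leq\frac{(2k+5)^2}{24}<N+2.$$
Applying $\iota$, we get $|\up(i,j)|\leq N+1$ when $i+j\geq k$. The boxes with $i+j\in\{k+1,k+2\}$ are therefore active. They form a connected zigzag, and every box is comparable to one of them.

\emph{The Cayley plane $E_6/P_1$.} Here $N=8$. The poset has four rows, occupying the columns $1$--$5$, $3$--$5$, $4$--$6$ and $4$--$8$, and $\iota(i,j)=(5-i,9-j)$. The active boxes are $(1,5)<(2,5)$ and $(3,4)<(4,4)$. These two pairs are exchanged by $\iota$.
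\end{proof}

In each of the following examples, $Y$ is smooth and cumbersome, has Picard number $2$, and satisfies $2\dim Y=\dim X+2$.

\begin{exam}[\cite{AC,Pe}]
The tensor product of symplectic forms on $\C^2$ and $\C^{2k+2}$ defines a smooth quadric $X=Q^{4k+2}$. It contains the Segre variety $Y=\p^1\times\p^{2k+1}$, which is cumbersome because $H^{4k}(X)$ has dimension one.
\end{exam}

\begin{exam}
An orthogonal decomposition $\C^6=\C^2\oplus\C^4$ embeds $Y=\p^1\times{\rm LG}(2,4)$ in $X={\rm LG}(3,6)$ with codimension two. It is cumbersome because $H^4(X)$ has dimension one.
\end{exam}

\begin{exam}
Let $X$ be ${\rm LG}(4,8)$ (resp.\ ${\rm OG}(5,10)$), of dimension $10$. Fix a non degenerate subspace $E$ of dimension $2$ (resp.\ $3$), and let $Y_1\subset X$ be the set of maximal isotropic subspaces meeting $E$ non trivially. It is a closed orbit of ${\rm Sp}_2\times{\rm Sp}_6$ (resp.\ ${\rm SO}_3\times{\rm SO}_7$), isomorphic to $\p^1\times{\rm LG}(3,6)$ (resp.\ $\p^1\times Q^6$), of dimension $7$.

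The isotropic lines of $E$ form a line in $\p^7$ (resp.\ a conic in $Q^8$). This curve is homologous to once (resp.\ twice) the projectivisation of an isotropic plane. Hence $[Y_1]$ is a positive multiple of the special Schubert class $\sigma_3$. The Schubert classes of codimension $4$ are $\sigma_4$ and $\sigma_{3,1}$, and both occur in $h\sigma_3$ by Chevalley's formula. A general hyperplane section $Y$ of $Y_1$ is therefore cumbersome of dimension $6$. It has Picard number $2$ by the Lefschetz theorem.
\end{exam}

\section{Results on Hodge numbers}

We keep the notation of the previous section, assuming only that $c<d$.

\begin{lemm}\label{cell}
Let $w\in W_{c,d}$ and $k>0$. For general $g\in G$, the restriction map $H^k(Y)\to H^k(Y\cap gC_w)$ is zero.
\end{lemm}

\begin{proof}
Let $\gamma=(g^{-1},g')$ be general. The product
$$O=(Y\cap gC_w)\times(Y\cap g'^{-1}C^w)$$
is a non empty open subset of $Z_{\gamma,0}$, along which $Z_\gamma\to\A^1$ is smooth. Any compact cycle in $O$ can therefore be moved into a nearby fibre. By Lemma \ref{vanish}, $\delta(\xi)$ vanishes on $O$ for every $\xi\in H^k(Y)$. Fixing a point in the second factor gives the result.
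\end{proof}

\begin{proof}[Proof of Theorem \ref{main-hodge}]
Call a Hodge structure \emph{Tate} if it only has components of type $(p,p)$. We prove by induction on $k\leq d-c$ that $H^k(Y)$ is Tate. The case $k=0$ is clear, so let $k>0$.

For $w$ of length $d$, let $E\to X_w$ be a Bott--Samelson resolution. It is $B$-equivariant and is an isomorphism over $C_w$. The complement of $C_w$ in $E$ is a union of smooth $B$-stable divisors $E_i$, which are again Bott--Samelson varieties. Consider the smooth projective varieties
$$\cY=Y\times_X(G\times^BE),\qquad\cY_i=Y\times_X(G\times^BE_i),$$
and let $Y_w$ and $Y_{w,i}$ be their fibres over a general point $gB\in G/B$.

By Lemma \ref{cell}, the pull-back of any $\xi\in H^k(Y)$ to $Y_w$ vanishes on the complement of the divisors $Y_{w,i}$. By \cite[8.2.8]{D3}, it lies in the image of the Gysin map
$$\bigoplus_iH^{k-2}(Y_{w,i})(-1)\longrightarrow H^k(Y_w).$$
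Over a dense Zariski open subset of $G/B$, this is a morphism of semisimple local systems \cite[4.2.6]{D2}. The pull-back of $\xi$ is invariant under monodromy, so it is the image of an invariant class. By the global invariant cycle theorem \cite[4.1.1]{D2}, that class comes from $\bigoplus_iH^{k-2}(\cY_i)(-1)$.

The variety $G\times^BE_i$ is an iterated $\p^1$-bundle over $G/B$, so its cohomology is Tate. It is also a smooth projective fibre bundle over the simply connected variety $X$, so its cohomology surjects onto that of the fibre. By the Leray--Hirsch theorem, $H^*(\cY_i)$ is generated as an $H^*(Y)$-module by classes coming from $G\times^BE_i$. The induction hypothesis now shows that $H^{k-2}(\cY_i)$ is Tate. Hence the image of $H^k(Y)$ in $H^k(Y_w)$ is Tate.

It remains to see that $H^k(Y)\to\bigoplus_wH^k(Y_w)$ is injective, where $w$ runs over the elements of length $d$. A class $\xi$ in the kernel satisfies $\xi\cdot[X_w]|_Y=0$ for all these $w$, and hence $\xi\cdot h^c=0$. Since $c\leq d-k$, the hard Lefschetz theorem gives $\xi=0$.
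\end{proof}

The range in Theorem \ref{main-hodge} is optimal, as smooth ample hypersurfaces of large degree show. Combined with Theorems \ref{main-conn} and \ref{main}, it gives $H^2(Y,\Z)=H^2(X,\Z)$ and $H^3(Y,\Q)=0$ for every smooth cumbersome $Y$ with $2\dim Y\geq\dim X+3$.

\end{document}
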